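\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\val}{\operatorname{val}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{\textbf{A slower prey can escape on the square lattice, under a curvature hypothesis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the chase-escape process, red vertices spread to white neighbors at rate $\lambda$ and blue vertices spread to red neighbors at rate $1$. James Martin asked whether red can survive on $\Z^2$ for some $\lambda<1$. We prove that it can, provided that the limit shape of ordinary exponential first-passage percolation is uniformly curved near the coordinate axes. This is a local form of Newman's curvature hypothesis. It is expected to hold but has not been proved, so our answer is conditional. The main step is an estimate at $\lambda=1$ that holds whatever happens outside a large box: once red has penetrated the box, it is unlikely to leave a large part of it unvisited. The proof uses no monotonicity. It combines a submartingale, which measures the lead of red over blue, with a count of the places at which a halted front could have restarted.
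\end{abstract}

\section*{Introduction}

Chase-escape describes a prey and a predator spreading on a graph. Each vertex is white, red or blue (susceptible, infected or recovered). Red spreads to white neighbors at rate $\lambda$, blue spreads to red neighbors at rate $1$, and blue cannot enter a white vertex. The model goes back to Kordzakhia \cite{Kord05} and Bordenave \cite{Bor14}, who studied it on trees, where red can survive although it is much slower than blue. Kortchemski \cite{Kor15} showed that on large complete graphs the threshold is $\lambda=1$. He closed his paper with a question of James Martin: is the critical value on $\Z^2$ smaller than $1$? The same conjecture was made by Kordzakhia, see \cite{TKL18}.

Simulations put the threshold near $0.4945$ \cite{TKL18,KGD21}. Durrett, Junge and Tang \cite{DJT20} observed that it is at most $1$, and proved that it equals $1$ on $\Z$ and on the ladder. We know of no survival result on $\Z^2$ for any $\lambda\le1$. There are two difficulties. When $\lambda<1$, blue catches up with the red front, so the shape theorem does not help. Also, the process is not monotone, since extra red vertices open new routes for blue.

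In this work we answer Martin's question under a hypothesis that involves first-passage percolation only.

\paragraph{The chase-escape process.} A white site of $\Z^2$ turns red at rate $\lambda$ times its number of red neighbors. A red site turns blue at rate equal to its number of blue neighbors. Initially the origin is red, one of its neighbors is blue, and all other sites are white. A site is \emph{visited} if it is ever non-white, and $K$ is the set of visited sites. Red \emph{survives} if $K$ is infinite. As in \cite{DJT20}, let $\lambda_c(\Z^2)$ be the supremum of the $\lambda$ for which the survival probability is zero.

\paragraph{The curvature hypothesis.} Let $T$ be the first-passage metric on $\Z^2$ with independent exponential weights of mean $1$. Let $\mu(x)=\lim_n T(0,nx)/n$ be its time constant, a norm on $\mathbb R^2$, and let $\mathcal B$ be the unit ball of $\mu$. We assume the following.
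\begin{quote}
\textbf{(C)} There are $\rho<\infty$ and a neighborhood in $\partial\mathcal B$ of the point of $\partial \mathcal B$ on the positive horizontal axis, such that each point of this neighborhood lies on the boundary of a disc of radius $\rho$ containing $\mathcal B$.
\end{quote}
Newman's uniform curvature hypothesis \cite{New95} asks for this on all of $\partial\mathcal B$; see \cite{ADH17} for its role in the subject.

\paragraph{The critical value of $\lambda$.}
\begin{thm}\label{thm:main}
Assume \textup{(C)}. There is $\lambda_0<1$ such that red survives on $\Z^2$ with positive probability for every $\lambda\in(\lambda_0,1]$. Consequently $\lambda_c(\Z^2)<1$.
\end{thm}

\noindent Three remarks are in order.
\begin{enumerate}
\item[(i)] The last assertion follows from the first because survival for $\lambda>1$ is a consequence of the shape theorem \cite{DJT20}.
\item[(ii)] We do not prove (C), so Martin's question is not settled unconditionally. The recent manuscript \cite{OAI26} gives strict convexity and differentiability of $\mathcal B$, but our proof needs convexity with a rate. We use no other unproved statement, and in particular no conjectured fluctuation exponent.
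\item[(iii)] The proof gives no useful value of $\lambda_0$.
\end{enumerate}

\paragraph{Boxes with an arbitrary outside.} Since the process is not monotone, there is no worst boundary condition. We therefore let an adversary color the boundary of a box while watching the inside. Such a strategy is called a \emph{control}; see Section \ref{sec:control}. Theorem \ref{thm:main} follows from a finite-size estimate at $\lambda=1$.

\begin{thm}\label{thm:box}
Assume \textup{(C)} and let $\lambda=1$. For every large integer $g$ and every control of the box $[-50g,50g]^2$, the event
$$\cF=\big\{K\cap[-g,g]^2\ne\emptyset\big\}\cap\big\{K\cap([-4g,4g]\times[6g,14g])=\emptyset\big\}$$
has probability at most $g^{-1/4}$.
\end{thm}

\paragraph{Related models.} In Kordzakhia's escape model \cite{Kord05}, blue may also invade white sites. That model is monotone and we use it as a comparison, but its red type cannot survive on $\Z^2$ when $\lambda<1$. In the two-type Richardson model, Amir, Elboim and Kozma \cite{AEK26} recently ruled out coexistence at unequal rates, using the same fluctuation bounds as we do. Finn and Stauffer \cite{FS20} developed a multi-scale analysis for another non-monotone competition model. For chase-escape itself, \cite{DJT20} proves survival of a slower red type on high-dimensional oriented lattices with two-valued passage times.

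\paragraph{Techniques.} At $\lambda=1$ both colors can be driven by the same Poisson arrows. The expected lead of red over blue in the race to a distant target is then a submartingale. Passage times over distance $g$ fluctuate by at most about $g^{1/2}$. So a lead of order one gives red a chance of about $g^{-1/2}$ of reaching the target.

Suppose now that the front has halted. Each \emph{exposed} site of its boundary, meaning a site with an unvisited corridor ahead, could have restarted it with probability about $g^{-1/2}$. We arrange that these second chances are disjoint events. An arrow from a blue site to a white site does nothing, but we record it as a mark, and we recover the place of the restart as the last mark on the ancestral line of the surviving red. Hence the expected number of exposed sites is at most about $g^{1/2}$. This is the only step that has no counterpart in the escape model.

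It remains to show that a halted front has many more than $g^{1/2}$ exposed sites. This could fail only if it had long thin teeth or steep walls. We exclude those by a first estimate, which says that red has a chance of at least $r^{-0.22}$ of closing a gap of width $r$.

Several ingredients are borrowed. The arrows and their time reversal are due to Harris \cite{Har78}. Our lower bound on a quadratic variation follows Newman and Piza \cite{NP95}, and the straightness of geodesics is Newman's argument \cite{New95}. Comparing probabilities by a local modification is a standard device in percolation. Deducing geometric information from the absence of straight runs is in the spirit of Aizenman and Burchard \cite{AB99}.

\section{Arrows, passage times and controlled boxes}

Constants $c,C>0$ may change from line to line. We write $|\cdot|$ for the Euclidean norm and $\angle(x,y)\in[0,\pi]$ for the angle between two vectors. Rectangles are identified with their lattice points. Borrowing notation from \cite{Kor15}, $oe(r)$ denotes a quantity bounded by $C\exp(-r^c)$. We fix $\eps=10^{-3}$. Hypothesis (C) is in force throughout, and $\lambda=1$ except in Sections \ref{sec:control} and \ref{sec:peierls}.

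\subsection{Arrows}

To each ordered pair $(a,b)$ of neighbors attach an independent Poisson process of \emph{arrows} $a\to b$ with rate $1$. An arrow $a\to b$ turns $b$ red if $a$ is red and $b$ is white. It turns $b$ blue if $a$ is blue and $b$ is red. Otherwise it does nothing.

A \emph{path} follows arrows at increasing times and may wait between them. The path of arrows that carried red to a site is its \emph{ancestral line}. Let $\tau(A,t;A')$ be the first time at which a path starting from $A$ at time $t$ reaches $A'$, and put $\tau(A,x)=\tau(A,0;x)$. The family $(\tau(A,x))_x$ has the law of $(T(A,x))_x$. By time reversal, for fixed $L$ and $t$, the durations
\begin{equation}\label{eq:rev}
S(y)=\inf\{u\ge0:\tau(y,t-u;L)\le t\},\qquad y\in\Z^2,
\end{equation}
have the joint law of $(T(y,L))_y$.

\begin{lem}\label{lem:stop}
Let $\sigma_1,\dots,\sigma_k$ be stopping times. Let $E_i$ be an event of probability $q_i$ depending on the arrows of a finite set of edges at positive times, these sets being disjoint. The probability that, for every $i$, we have $\sigma_i<\infty$ and $E_i$ holds with time origin $\sigma_i$, is at most $\prod_i q_i$.
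\end{lem}
\begin{proof}
Let $M_i(t)=q_i$ for $t\le\sigma_i$. Afterwards let $M_i(t)$ be the conditional probability of the shifted event $E_i$. These bounded martingales are driven by different Poisson processes, so their product is a martingale.
\end{proof}

\subsection{Background on first-passage percolation}

Put $m=\mu(e_1)$ and $d(x,A)=\inf_{a\in A}\mu(x-a)$. By symmetry and convexity, $m\|y\|_\infty\le\mu(y)\le m\|y\|_1$. Kesten \cite{Kes93} proved that
$$\P\big(|T(0,x)-\E T(0,x)|\ge u|x|^{1/2}\big)\le Ce^{-cu}\qquad\text{for }u\le c|x|.$$
Alexander \cite{Ale97} proved that $0\le \E T(0,x)-\mu(x)\le C|x|^{1/2}\log|x|$ for $|x|\ge2$. By a union bound, for each fixed $C_0$, outside an event of probability $oe(r)$,
\begin{equation}\label{eq:conc}
|T(x,A)-d(x,A)|\le\tfrac12r^{1/2+\eps}\quad\text{whenever } |x|\le C_0r\text{ and }d(x,A)\le C_0r .
\end{equation}

\begin{lem}\label{lem:curv}
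There is $c_0>0$ with the following properties. Call a vector \emph{axial} if it makes an angle at most $c_0$ with a coordinate axis.
\begin{enumerate}
\item[(i)] If $x$ is axial, then $\mu(y)+\mu(x-y)\ge\mu(x)+c|y|\angle(x,y)^2$ for all $y$.
\item[(ii)] For all $y$ and $i\in\{1,2\}$, $\mu(y)\ge my_i+c|y|\angle(y,e_i)^2$.
\item[(iii)] If $n,n'$ are subgradients of $\mu$ at vectors $x,x'$ within angle $c_0$ of $e_1$, then $|\det(n,n')|\ge c\,\angle(x,x')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n$ be the linear form equal to $1$ on the tangent line, at $x/\mu(x)$, to the disc given by (C). Then $n(x)=\mu(x)$ and $\mu(y)\ge n(y)+c|y|\angle(x,y)^2$ for all $y$. Adding $\mu(x-y)\ge n(x-y)$ gives (i). For (ii), apply (i) with $x=2y_ie_i$ if $y_i>0$; the other case is clear.

For (iii), take $x,x'$ of unit length and at angle $\psi$. Applying (i) to $x+x'$ gives $n(x')\le n'(x')-c\psi^2$ and $n'(x)\le n(x)-c\psi^2$. All four values are at least $c$ if $c_0$ is small. Hence $\det(n,n')\det(x,x')=n(x)n'(x')-n(x')n'(x)\ge c\psi^2$.
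\end{proof}

Set $\phi_x(A)=\E T(x,A)$ and
$$p_x(A,b)=\phi_x(A)-\phi_x(A\cup\{b\})=\E\big[(T(x,A)-T(x,b))_+\big].$$
Clearly $p_x(A,b)$ is nonincreasing in $A$. Let $x\notin A$, and let $a\in A$ and $b\notin A$ be neighbors. Grow the first-passage ball from $x$ until it meets $A$. Then $p_x(A,b)$ is the expected time during which the ball contains $b$, and during this time the edge from $b$ to $a$ is crossed at rate $1$. So \emph{$p_x(A,b)$ is the probability that the geodesic from $x$ to $A$ ends with the edge $(b,a)$}. In particular
\begin{equation}\label{eq:sum}
\sum_{a\in A,\ b\notin A,\ a\sim b}p_x(A,b)=1 .
\end{equation}

\subsection{Controlled boxes}\label{sec:control}

Let $\Lambda$ be a finite set of sites and $\partial\Lambda$ its outer vertex boundary. A \emph{control} is a deterministic rule which, given the current coloring of $\Lambda\cup\partial\Lambda$, advances the colors of some sites of $\partial\Lambda$ in the order white, red, blue. The controlled process starts with all sites white. The sites of $\Lambda$ follow the chase-escape rules, and the control is applied at time $0$ and after each change in $\Lambda$. This finite Markov chain stops after boundedly many steps.

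Here $K$ denotes the set of visited sites of $\Lambda$. Each of them is joined to $\partial\Lambda$ through visited sites. For a function $F\ge0$ of $K$, let $\val_\lambda(F)$ be the maximum of $\E F(K)$ over the finitely many controls. It is continuous in $\lambda>0$.

\begin{lem}\label{lem:prod}
Consider chase-escape on $\Z^2$, or a controlled process. Let $\Lambda_1,\dots,\Lambda_k$ be disjoint, initially white, finite subsets of its domain. Then, for functions $F_i\ge0$,
$$\E\prod_iF_i(K\cap\Lambda_i)\le\prod_i\val_\lambda(F_i).$$
\end{lem}
\begin{proof}
Define $V_i$ on colorings of $\Lambda_i\cup\partial\Lambda_i$ by backward induction. Let $V_i(\eta)$ be the maximum, over all $\eta'$ obtained from $\eta$ by advancing boundary colors, of the mean of $V_i$ after the next change in $\Lambda_i$ from $\eta'$. If no change is possible from $\eta'$, use $F_i$ in place of this mean. The maximizers form a control, so initially $V_i\le\val_\lambda(F_i)$.

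In the given process, changes in $\Lambda_i$ do not increase $V_i$ on average, and changes on $\partial\Lambda_i$ never increase it. Thus $\prod_iV_i$ is a supermartingale, and its limit is at least $\prod_iF_i$.
\end{proof}

\section{Survival below the rate of the predator}\label{sec:peierls}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:box}]
Let $\eta>0$ be a small absolute constant, chosen below. By Theorem \ref{thm:box} and continuity, we may fix $g$ and $\lambda_0<1$ so that $\val_\lambda(\mathbf 1_\cF)\le\eta$ for $\lambda\in(\lambda_0,1]$. The same holds for the translates of $\cF$ and their rotations by right angles.

With positive probability, the process reaches the state in which $[-n,n]^2$ is red, except for the initial blue site, and all other sites are white. We start from this state. As $n\to\infty$, with probability tending to one $K$ contains $Q_n=[-n-80g,n+80g]^2$. Indeed blue needs time of order $n$ to travel distance $n/2$, and by then red has filled $Q_n$.

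Suppose that $K$ is finite and contains $Q_n$. Consider the points of $g\Z^2$ within $\ell^1$ distance $20g$ of $K$. The outer boundary of their component at the origin contains a $*$-connected circuit of $g\Z^2$ surrounding $Q_n$. Each point $z$ of the circuit is at $\ell^1$ distance in $(20g,21g]$ from $K$.

A point $p\in K$ nearest to $z$ lies on the boundary of an open $\ell^1$ ball of radius $20g$ that misses $K$. Up to rotation, $p$ is on the quarter of this boundary surrounding the lowest vertex. Then $p+10ge_2$ is at $\ell^1$ distance $10g$ from the center, so the open square $p+10ge_2+(-5g,5g)^2$ misses $K$. Hence a rotation of $\cF$ occurs around a point $z'\in g\Z^2$ nearest to $p$. The box $z'+[-50g,50g]^2$ is initially white.

There are at most $j8^j$ circuits of length $j$ around the origin. Each contains $cj$ points at mutual distances larger than $300g$, and for each point there are at most $C$ choices of $z'$ and of the rotation. Here $c$ and $C$ are absolute. By Lemma \ref{lem:prod},
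$$\P(K\text{ is finite and contains }Q_n)\le\sum_{j\ge n/g}j8^j(C\eta)^{cj}.$$
If $\eta$ is small, this tends to $0$ as $n\to\infty$.
\end{proof}

\section{Closing a gap}

Fix a large integer $M$ and put $M'=M+6$. For an integer $r$ let
$$\Lambda_r=[-4r,0]\times[-M'r,M'r],\qquad Q_r=[-r,0]\times[-r,r],\qquad \Sigma_r=\{0\}\times[-M'r,M'r].$$

\begin{prop}\label{prop:gap}
For all large $r$ and every control of $\Lambda_r$,
$$\P(K\cap Q_r\neq\emptyset,\ K\cap\Sigma_r=\emptyset)\le r^{0.22}\,\P(K\cap\Sigma_r\ne\emptyset).$$
\end{prop}

What matters is that $0.22<1/4$.

\subsection{The lead of red over blue}

Let $X=\{y:y_1\le0\}\setminus\Lambda_r$. Let $U$ be the union of $X$ and the non-white sites of $\Lambda_r$. Let $B$ be the union of $X$ and the blue sites of $\Lambda_r$. We stop these sets when $\Sigma_r$ is first visited; if this visit comes from the right, we do not add the site to $U$. The \emph{targets} are the sites of $\{Mr\}\times[-r,r]$. For a target $x$, set
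$$G_x=\phi_x(B)-\phi_x(U)\ge0,\qquad\Phi=\sum_xG_x .$$

\begin{lem}\label{lem:sub}
Each $G_x$ is a submartingale, with jumps of size at most $1$.
\end{lem}
\begin{proof}
The edges leaving $U$ are those from a red site of $\Lambda_r$ to $U^c$ and those from $B$ to $U^c$. The edges leaving $B$ are those from $B$ to a red site of $\Lambda_r$ and those from $B$ to $U^c$. Since $p_x(B,b)\ge p_x(U,b)$, two applications of \eqref{eq:sum} give
$$\sum_{a\in U\setminus B,\ b\notin U,\ a\sim b}p_x(U,b)\ \ge\sum_{a\in B,\ b\in U\setminus B,\ a\sim b}p_x(B,b).$$
Every edge on the left turns $b$ red at rate $1$, which raises $G_x$ by $p_x(U,b)$. Sites turn blue only along edges on the right, at rate at most $1$, and this lowers $G_x$ by $p_x(B,b)$. Red sites on the boundary only create further upward jumps.
\end{proof}

The next two lemmas are proved in Section \ref{sec:tech}. The first says that an advancing front makes the lead fluctuate. The second says that a large total lead is enough to cross. Put
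$$\ell=r^{1/30},\qquad \Theta=r^{5/4+3\eps},$$
and write $[G_x]$ for the sum of the squared jumps of $G_x$.

\begin{lem}\label{lem:qv}
If $Q_r$ is visited and $\Sigma_r$ is not, then $[G_x]_\infty\ge\ell^2$ for at least half of the targets.
\end{lem}

\begin{lem}\label{lem:convert}
From any state with $\Phi\ge\Theta$, the probability that $\Sigma_r$ is visited is at least $1/2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $q=\P(K\cap\Sigma_r\neq\emptyset)$. Let $\zeta$ be the first time at which $\Sigma_r$ is visited or $\Phi\ge\Theta$. By Lemma \ref{lem:convert}, $\P(\zeta<\infty)\le2q$. If $\zeta=\infty$, then in the final state no site of $U\setminus B$ is adjacent to $U^c$, so $\Phi=0$. The jumps of $\Phi$ are at most $2r+1$, whence $\E\Phi(\zeta)\le4\Theta q$.

Let $\zeta_x$ be the minimum of $\zeta$ and the first time at which $G_x\ge\ell$. Since $G_x$ is a nonnegative submartingale, $G_x^2-[G_x]$ is a submartingale. Therefore
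$$\E[G_x]_{\zeta_x}\le \E\, G_x(\zeta_x)^2\le2\ell\,\E G_x(\zeta),\qquad \ell\,\P(G_x(\zeta_x)\ge\ell)\le\E G_x(\zeta).$$
Let $E$ be the event that $Q_r$ is visited and $\zeta=\infty$. On $E$, by Lemma \ref{lem:qv}, at least $r$ targets satisfy $G_x(\zeta_x)\ge\ell$ or $[G_x]_{\zeta_x}\ge\ell^2$. Summing over the targets gives $r\ell^2\P(E)\le3\ell\,\E\Phi(\zeta)\le12\ell\Theta q$. The probability in the statement is at most
$$\P(E)+\P(\zeta<\infty)\le\Big(\frac{12\Theta}{r\ell}+2\Big)q,$$
and $\frac14+3\eps-\frac1{30}<0.22$.
\end{proof}

\subsection{Crowded segments}

A vertical segment $I$ of sites is \emph{$r$-crowded} if two conditions hold. First, $I$ is unvisited. Second, $\lfloor y_2/r\rfloor$ takes at least $r^{0.23}$ values as $y$ ranges over the visited sites at horizontal distance at most $r$ from a site of $I$ at the same height.

\begin{cor}\label{cor:crowd}
Consider a controlled process, vertical segments $I_1,\dots,I_k$ and large integers $r_1',\dots,r_k'$. Suppose that the horizontal $4r_i'$-neighborhoods of the $I_i$ are disjoint and contained in the domain. The probability that every $I_i$ is $r'_i$-crowded is at most $\prod_iC\exp(-c\,(r'_i)^{0.01})$.
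\end{cor}
\begin{proof}
In $\Lambda_r$, let $F=0$ if $\Sigma_r$ is visited. Otherwise let $F=1+r^{-0.22}$ if $Q_r$ is visited, and $F=1$ if not. Proposition \ref{prop:gap} says that $\val_1(F)\le1$.

Place copies of $\Lambda_r$ and of its mirror image along a segment $I$, centered at the heights in $r\Z$ and with $\Sigma_r$ inside $I$. They split into $2(2M'+1)$ families of disjoint boxes. If $I$ is $r$-crowded, then in one family the product of the $F$'s is at least $(1+r^{-0.22})^{cr^{0.23}}$. Apply Lemma \ref{lem:prod} and Markov's inequality, with one family for each segment.
\end{proof}

\section{The exposed sites of a halted front}\label{sec:exposed}

From now on we fix a control of $\Lambda=[-50g,50g]^2$, with $g$ large. Let $r_1$ be the power of two nearest to $\sqrt{\log g}$. Let $s$ be the power of two nearest to $(\log g)^{C_*}$, where $C_*$ is a large constant. Let $L$ be the horizontal line at height $7g$, and let $\Sigma=[-4g,4g]\times\{7g\}$.

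\subsection{Corridors and typical sites}

Let $p$ be a site with $|p_1|\le2g$ and $-2g<p_2<6g$. We use coordinates centered at $p$, in which $L$ has some height $H\in(g,9g)$. The \emph{corridor} of $p$ is
$$\cC=\{(0,h):1\le h<r_1\}\cup\{(a,h):r_1\le h\le H+g,\ |a|\le h^{0.76}\}.$$
Near its base we single out the sites
$$\Pi=\{(0,h):1\le h\le4r_1\}\cup\{(1,2r_1-1),(1,2r_1)\},\qquad v_*=(0,2r_1),\qquad b=(0,4r_1).$$
Let $\Delta$ consist of $\Sigma\setminus\cC$ and of the sites of $\cC$ that have a neighbor outside $\cC$ or have height at most $2r_1$. Every $y\in\Delta$ satisfies $|y-b|\ge cr_1^{0.76}$. For any site $y$, put
$$\theta(y)=\max\big(0,\ d(y,\Pi)-|y-b|^{0.51}\big).$$
Two events express that paths from $\Pi$, started at time $0$, are not too fast.
\begin{itemize}
\item $\cT^{\rm near}$: no such path that stays within distance $s^{1/6}$ of $p$ reaches a site $y\in\Delta$ with $|y-b|\le s^{1/10}$ before time $\theta(y)$.
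\item $\cT^{\rm far}$: no such path reaches any site $y$ with $|y-b|>s^{1/10}$ before time $\theta(y)$.
\end{itemize}
When both hold, no $y\in\Delta$ is reached before time $\theta(y)$. By \eqref{eq:conc}, the first event fails with probability $oe(r_1)$. The second fails with probability $oe(s)$, which is at most $g^{-10}$ if $C_*$ is large.

Let $\pi$ be the conditional probability that $\cT^{\rm near}$ fails, given the arrows on the edges with no endpoint in $\cC$. It is a function of the arrows near $p$. It does not involve $H$, so it makes sense for every site. By Markov's inequality, $\P(\pi>s^{-2})\le s^2\,oe(r_1)$.

We call $p$ \emph{atypical} if it turns blue at a finite time $t_p$ and one of the following holds:
\begin{itemize}
\item $p$ was red for a time less than $e^{-r_1}$;
\item $\pi>s^{-2}$ when $\pi$ is computed with time origin $t_p+1$.
\end{itemize}
We call $p$ \emph{exposed} if it is visited, it is not atypical, and its corridor is unvisited.

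\begin{prop}\label{prop:exposed}
Outside an event of probability $O(g^{-5})$, on $\cF$ there are at least $g^{0.8}/10$ exposed sites.
\end{prop}

\subsection{A deterministic lemma}

Assume that $\cF$ occurs. For $|j|\le4g$, let $f(j)$ be the largest height in $(-2g,6g)$ of a visited site in column $j$, or $-2g$ if there is none. Column $j$ is unvisited at all heights in $(f(j),14g]$. Call it \emph{$r$-rough} if $f$ takes two values differing by at least $r$ on $[j-2r^{0.76},j+2r^{0.76}]$.

\begin{lem}\label{lem:rough}
Let $r\le g$ be large. Let $W\subset[-2g,2g]$ be an interval of columns with $2r^{0.76}\le|W|\le r$, and let $W^+$ be its $2r^{0.76}$-neighborhood. Suppose that, between the heights $\min_{W^+}f$ and $\max_{W^+}f$, no column of $W^+$ contains a $Z$-crowded segment with $r^{0.76}\le Z\le3r$. Let $\nu$ be the number of values of $\lfloor f/r\rfloor$ on $W^+$. Then $\nu\le Cr^{0.23}$, and the number of $r$-rough columns in $W$ is at most
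$$Cr^{0.76}\nu+C|W|r^{-0.01}\log r .$$
\end{lem}
\begin{proof}
The bound on $\nu$ holds because the segment above the lowest column of $W^+$ is not $3r$-crowded.

Let $j$ be rough, with nearby columns $j',j''$ such that $f(j')\ge f(j'')+r$. Let $h_0$ be the multiple of $r/3$ with $f(j')-h_0\in[r/3,2r/3)$. Let $I$ be the maximal interval of $W^+$ containing $j'$ on which $f\ge h_0$. It does not contain $j''$, so $j$ is within $2r^{0.76}$ of an endpoint of $I$. It therefore suffices to show that there are at most $C\nu+C|W|r^{-0.77}\log r$ such pairs $(h_0,I)$.

There are at most $3\nu$ values of $h_0$, hence at most $6\nu$ pairs in which $I$ contains an endpoint of $W^+$. Consider another pair, and let $h=\max_If-h_0\ge r/3$. The highest site above $I$ is joined to $\partial\Lambda$ through visited sites. The two columns adjacent to $I$ are unvisited at heights in $[h_0,14g]$, and so is the rectangle $[-4g,4g]\times[6g,14g]$. So the connection must descend to height $h_0$ within the columns of $I$.

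Take $Z=\max(|I|,\lceil r^{0.76}\rceil)$. The segment at heights $[h_0,h_0+h]$ in an adjacent column is not $Z$-crowded, so $h\le Z^{1.23}$. Since $0.76\cdot1.23<1$, this forces $Z=|I|$. Therefore
$$|I|\ge ch\,r^{-0.23}\qquad\text{and}\qquad h\le Cr^{1.23}.$$
Fix a dyadic $h'$. Lowering $h_0$ by $r/3$ raises $h$ by at least $r/3$. So a given column belongs to at most $Ch'/r$ pairs with $h\in[h',2h')$. The number of such pairs is thus at most
$$C\,\frac{h'}r\cdot\frac{|W|}{h'r^{-0.23}}=C|W|r^{-0.77}.$$
There are $O(\log r)$ values of $h'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exposed}}

\emph{Two likely events.} By Corollary \ref{cor:crowd} and a union bound, if $C_*$ is large, the following holds with probability $1-O(g^{-5})$:
\begin{enumerate}
\item[(a)] no segment in $[-15g,15g]^2$ is $Z$-crowded with $s^{1/20}\le Z\le g$.
\end{enumerate}
Next consider a rectangle of width $3s$ and height $s^2$ in $[-15g,15g]^2$. Call one of its columns \emph{defective} if, inside the rectangle, it contains an atypical site or a $Z$-crowded segment with $r_1^{0.76}\le Z\le3s^{1/10}$. Take $k$ columns at mutual distances at least $s^{1/5}$. There are three possible reasons for being defective, and the probability that all $k$ are defective for a given reason is at most $(s^C oe(r_1))^k\le s^{-2k}$. This follows from Corollary \ref{cor:crowd} for crowded segments, and from Lemma \ref{lem:stop} for the two kinds of atypical sites.

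Any $\sqrt s$ defective columns contain $k\ge cs^{0.3}$ that are separated and defective for the same reason. So with probability $1-O(g^{-5})$:
\begin{enumerate}
\item[(b)] each such rectangle has fewer than $\sqrt s$ defective columns.
\end{enumerate}
We now work on $\cF$ and assume (a) and (b).

\medskip
\emph{A well-placed interval.} There is a column $|j_*|\le g$ with $f(j_*)\ge-g$. Let $j_0$ maximize $f(j)-10|j-j_*|$. Then $|j_0|\le1.7g$, $f(j_0)\ge-g$, and
\begin{equation}\label{eq:lip}
f(j)\le f(j_0)+10|j-j_0|\qquad(|j|\le4g).
\end{equation}
Put $w=\lfloor g^{0.8}\rfloor$. Follow visited sites from $(j_0,f(j_0))$ towards $\partial\Lambda$, until they have moved horizontally by $w$ or descended by $w^{1.235}$. In the first case, $f\ge f(j_0)-w^{1.235}$ on $w$ consecutive columns next to $j_0$. In the second case the same is true, since a lower column within distance $w$ of $j_0$ would contain a $2w$-crowded segment. Call this interval $J$, and let $J'$ be its middle third. On $J$ we have $f>-2g$, so $(j,f(j))$ is visited.

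The corridor of $(j,f(j))$ is unvisited if, for every dyadic $r\ge r_1$, no column within distance $2r^{0.76}$ of $j$ has $f\ge f(j)+r$. We check this for most $j\in J'$, scale by scale.

\medskip
\emph{Large scales.} For $r>w^{1.24}$ the condition holds on all of $J$, by \eqref{eq:lip}.

For $w/3<r\le w^{1.24}$, apply Lemma \ref{lem:rough} to $W=J'$. Here $W^+\subset J$, so $\nu\le C(1+w^{1.235}/r)$. There are thus at most $Cw^{0.995}$ $r$-rough columns in $J'$.

For $s^{1/10}\le r\le w/3$, cover $J'$ by intervals of length $r$. By (a) and Lemma \ref{lem:rough}, the proportion of $r$-rough columns is at most $Cr^{-0.01}\log r$.

\medskip
\emph{Small scales.} Cut $J'$ into blocks of length $s$. Discard the blocks in which every column is $s^2$-rough, since they have already been counted. On any other block and its two neighbors, $f$ varies by less than $s^2$. So (b) applies to a rectangle containing the corresponding top sites.

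For dyadic $r\in[r_1,s^{1/10})$, cut the block into intervals $W$ of length $r$. Those for which $W^+$ contains a defective column cover at most $3r\sqrt s$ columns, hence $O(s^{0.6})$ columns for all $r$ together. In the others, Lemma \ref{lem:rough} bounds the proportion of $r$-rough columns by $Cr^{-0.01}\log r$. Finally, fewer than $\sqrt s$ top sites in the block are atypical.

Summing over the dyadic $r\ge r_1$, the proportion of $j\in J'$ for which $(j,f(j))$ is not exposed tends to $0$ as $g\to\infty$. \qed

\section{Restarting a halted front}

We now prove Theorem \ref{thm:box}. Fix $p$ as in Section \ref{sec:exposed} and keep the notation introduced there. Let $\eta$ be the controlled process.

Let $\omega_p$ be the arrows on the edges with no endpoint in $\cC$. Let $\eta^p$ be the process with the same control, driven by $\omega_p$ alone. In it the corridor stays white. Consider two events.
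\begin{itemize}
\item $\mathcal G_p$: in $\eta^p$, the event $\cF$ occurs, and $p$ turns blue at a finite time $t_p$ and is not atypical. This depends only on $\omega_p$.
\item $\mathcal N_p$: no arrow points into $\cC$ from a site that is red in $\eta^p$ at that time.
\end{itemize}
If the corridor is unvisited in $\eta$, then $\eta=\eta^p$ and $\mathcal N_p$ holds. So Proposition \ref{prop:exposed} gives
\begin{equation}\label{eq:count}
\sum_p\P(\mathcal G_p\cap\mathcal N_p)\ \ge\ \frac{g^{0.8}}{10}\big(\P(\cF)-O(g^{-5})\big).
\end{equation}
We shall attach to each $p$ an event of probability at least about $g^{-1/2}\P(\mathcal G_p\cap\mathcal N_p)$, in such a way that these events are disjoint.

\subsection{The restart}

Condition on $\omega_p$ and assume $\mathcal G_p$. Let $\mathcal P_p$ be the following event. During $(t_p-e^{-r_1},t_p+1]$, the only arrows on edges touching $\Pi$ are those listed below, in the order given.
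\begin{enumerate}
\item One arrow $p\to(0,1)$ before time $t_p$. All the others come after $t_p$.
\item $(0,1)\to\cdots\to(0,2r_1-1)\to(1,2r_1-1)\to(1,2r_1)$.
\item $p\to(0,1)\to\cdots\to(0,2r_1-1)\to v_*$.
\item $(1,2r_1)\to v_*\to(0,2r_1+1)\to\cdots\to b$.
\end{enumerate}
Moreover, apart from the first arrow, no arrow points into $\cC$ from a site that is red in $\eta^p$, at any time.

The first two steps carry red into the corridor. In the third, blue follows and sends an arrow to $v_*$ while $v_*$ is still white. In the fourth, red passes through $v_*$ and climbs to $b$. There are at most $7r_1$ prescribed arrows, so
\begin{equation}\label{eq:pattern}
\P(\mathcal P_p\mid\omega_p)\ge e^{-Cr_1\log r_1}\,\P(\mathcal N_p\mid\omega_p)= g^{-o(1)}\,\P(\mathcal N_p\mid\omega_p).
\end{equation}

From now on the time origin is $t_p+1$. Define \emph{auxiliary} arrows as follows. On edges with both endpoints in $\cC$ they are the true arrows. On all other edges they are an independent copy. Using the auxiliary arrows, put
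$$\tau^+=\tau(b,0;L),\qquad\tau^-=\min_{y\in\Delta}\tau(y,\theta(y);L),\qquad Z=(\tau^--\tau^+)_+ .$$
Thus $Z$ is the margin by which a runner from $b$ beats all runners that leave some $y\in\Delta$ at time $\theta(y)$. It is independent of $\omega_p$. The following lemma is proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:margin}
For large $g$, $\E Z\ge3/4$.
\end{lem}

The events $\cT^{\rm near}$ and $\cT^{\rm far}$ refer to the true arrows.

\begin{lem}\label{lem:chance}
On $\mathcal G_p$, we have $\P(Z>0,\ \cT^{\rm near}\mid\omega_p,\mathcal P_p)\ge cg^{-1/2-\eps}$.
\end{lem}
\begin{proof}
After time $0$, the event $\mathcal P_p$ only forbids some arrows that enter $\cC$ from outside. These do not affect $Z$, and removing arrows can only help $\cT^{\rm near}$. So we may drop the conditioning on $\mathcal P_p$.

The event $\cT^{\rm near}$ is decided by time $t_1=s^{1/6}$. Let $\xi$ be the set reached from $b$ by auxiliary paths by time $t_1$. Since $v_*\in\Delta$ and $\theta(v_*)=0$, we have $\tau^-\le\tau(v_*,t_1;L)$. Also $T(v_*,L)-T(\xi\cup\{v_*\},L)\le\sum_{z\in\xi}T(v_*,z)$. Hence, given $\omega_p$ and all arrows up to time $t_1$, the conditional mean of $Z$ is at most
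$$Y=t_1+\sum_{z\in\xi}\|z-v_*\|_1 .$$
The variable $Y$ is independent of $\omega_p$, and $\E Y^2\le Ct_1^6=Cs$. As $p$ is not atypical, the Cauchy--Schwarz inequality gives
$$\E[Z;\ \cT^{\rm near}\text{ fails}\mid\omega_p]\le Cs^{1/2}s^{-1}.$$
By Lemma \ref{lem:margin}, $\E[Z;\ \cT^{\rm near}\mid\omega_p]\ge1/2$.

Finally $Z\le|\tau(v_*,0;L)-\tau(b,0;L)|$. By \eqref{eq:conc}, this exceeds $2g^{1/2+\eps}$ with probability $oe(g)$, and its second moment is $O(g^2)$. The lemma follows.
\end{proof}

\subsection{Recovering the place of the restart}

Let $\cT^\partial$ be the event that no path which starts from $\partial\Lambda$, at a moment when some site of $\Lambda$ turns red, reaches $[-15g,15g]^2$ within time $21mg$. By \eqref{eq:conc} and the strong Markov property, it fails with probability $oe(g)$. Put
$$\mathcal A_p=\mathcal G_p\cap\mathcal P_p\cap\{Z>0\}\cap\cT^{\rm near}\cap\cT^{\rm far}\cap\cT^\partial .$$
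Call a site \emph{marked} if, in $\eta$, it receives an arrow from a blue site while it is white.

\begin{lem}\label{lem:disjoint}
On $\mathcal A_p$, the process $\eta$ visits $\Sigma$. The last marked site on the ancestral line of the first visited site of $\Sigma$ is $v_*$. In particular the events $\mathcal A_p$ are disjoint.
\end{lem}
\begin{proof}
We only need times up to $\tau^+$, and $\tau^+<\tau^-\le20mg$ because $\Delta$ contains $\Sigma\setminus\cC$.

\emph{Step 1: the influence of the restart.} The processes $\eta$ and $\eta^p$ agree until the first arrow of $\mathcal P_p$. From then on the control may act differently on $\partial\Lambda$. By $\cT^\partial$, this has no effect in $[-15g,15g]^2$ during the period considered. So at time $0$ the two processes differ in this square only on $\Pi$, whose colors are as described above.

After time $0$, a site at which they agree can come to differ only through an arrow from a site at which they differ. This is clear for the arrows of $\omega_p$. For the other arrows it holds because $\cC$ is white in $\eta^p$ and no red site of $\eta^p$ sends an arrow into it. Thus every difference in the square is carried by a path from $\Pi$. All sites of $\Delta$ are white in $\eta^p$. By $\cT^{\rm near}$ and $\cT^{\rm far}$,
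\begin{equation}\label{eq:white}
\text{at positive times before }\theta(y),\text{ each }y\in\Delta\text{ is white in }\eta.
\end{equation}

\emph{Step 2: blue comes from $\Delta$.} Say that $(v,t)$ is \emph{tainted} if it can be reached by an auxiliary path leaving some $y\in\Delta$ at a time at least $\theta(y)$. No path from a tainted point reaches $L$ by time $\tau^+$ using auxiliary arrows.

Suppose that $v\in\cC$ is blue at time $t>0$. Trace back the arrows that carried blue to $v$, as far as the last site of $\Delta$. Such a site exists, because $\Delta$ contains the inner boundary of $\cC$ and all sites of $\cC$ that are blue at time $0$. The arrows used after it lie inside $\cC$, so they are auxiliary arrows. By \eqref{eq:white}, $(v,t)$ is tainted.

\emph{Step 3: red reaches $\Sigma$.} Let $\gamma$ be an auxiliary path from $b$ that reaches $L$ at time $\tau^+$. No point of $\gamma$ is tainted. Suppose that $\gamma$ meets $\Delta$, and let $y$ be its first site there. Up to $y$ it uses true arrows, so it arrives at time at least $\theta(y)$. This point would be tainted. Hence $\gamma$ stays in $\cC\setminus\Delta$. By Step 2, no site of $\gamma$ is blue when $\gamma$ leaves it. So red follows $\gamma$ and reaches $\Sigma$ by time $\tau^+$.

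\emph{Step 4: the marks.} Let $z$ be the first visited site of $\Sigma$. If $y\in\Sigma\cap\Delta$, then $\theta(y)\ge\tau^->\tau^+$. So $z\in\cC\setminus\Delta$ by \eqref{eq:white}.

Let $y$ be the last site of $\Delta$ on the ancestral line of $z$. After $y$ the line stays in $\cC\setminus\Delta$, and it reaches $L$ by time $\tau^+$. So this part of the line has no tainted point. By \eqref{eq:white}, the line must then leave $y$ before time $0$, which forces $y=v_*$. This site is marked.

No later site of the line is marked before time $0$, by the definition of $\mathcal P_p$. A mark after time $0$ would come from a blue site of $\cC$. By Step 2 it would taint the line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
There are $O(g^2)$ sites $p$. The time $t_p+1$ is a stopping time, so for each $p$ the event $\cT^{\rm far}$ fails with probability at most $g^{-10}$. Lemmas \ref{lem:disjoint} and \ref{lem:chance}, together with \eqref{eq:pattern}, give
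$$1\ge\sum_p\P(\mathcal A_p)\ge g^{-1/2-2\eps}\sum_p\P(\mathcal G_p\cap\mathcal N_p)-O(g^{-8}).$$
By \eqref{eq:count}, $\P(\cF)\le Cg^{-0.3+2\eps}$. All estimates are uniform in the control.
\end{proof}

\section{Proofs of the technical lemmas}\label{sec:tech}

In the first two proofs $\delta=r^{1/2+\eps}$, and $x$ denotes a target. For $A\supset X$ we have $d(x,A)\le d(x,X)=m((M+4)r+1)$. So $|\phi_x(A)-d(x,A)|\le\delta$ by \eqref{eq:conc}.

Call a site $b$ \emph{relevant} for $(x,A)$ if $\mu(x-b)\le d(x,A)+\delta$. On the event \eqref{eq:conc}, the geodesic from $x$ enters $A$ from a relevant site. Hence
\begin{equation}\label{eq:irr}
\text{the terms of \eqref{eq:sum} with irrelevant }b\text{ add up to }oe(r).
\end{equation}
Next suppose that $a_1\le0$ and $\mu(x-a)\le d(x,X)+C\delta$. Lemma \ref{lem:curv}(ii) gives $cMr\,\angle(x-a,e_1)^2\le5mr$ for large $r$. We fix $M$ so large that
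\begin{equation}\label{eq:cone}
\text{every such vector }x-a\text{ is within angle }c_0/2\text{ of }e_1 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:qv}}

Once $Q_r$ is visited, $d(x,U)\le m(M+3)r$. So $\phi_x(U)$ has decreased by at least $mr-2\delta$. This decrease is the sum of the upward jumps of $G_x$, one for each site that turns red.

Let $N_x$ be the number of sites that are relevant for $(x,U)$ just before they turn red. By \eqref{eq:irr}, their jumps add up to at least $mr/2$. Hence
$$[G_x]_\infty\ge cr^2/N_x .$$
We show that $\sum_xN_x\le Cr^{2.92}$. Then half of the targets have $[G_x]_\infty\ge cr^{0.08}\ge\ell^2$.

Put $k=\lfloor r^{0.92}\rfloor$ and take two targets $x,x'$ at distance at least $k$. Divide time into $O(r/\delta)$ periods during which $\lfloor d(x,U)/\delta\rfloor$ and $\lfloor d(x',U)/\delta\rfloor$ are constant. Let $v,v'$ turn red during the same period, each being relevant for both targets. Each is adjacent to $U$ when it turns red, so
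$$|\mu(x-v)-\mu(x-v')|\le3\delta,\qquad|\mu(x'-v)-\mu(x'-v')|\le3\delta .$$
By the mean value theorem for convex functions, $|n(v-v')|\le3\delta$ and $|n'(v-v')|\le3\delta$. Here $n$ and $n'$ are subgradients of $\mu$ at vectors from points of $[v,v']$ to $x$ and to $x'$ respectively.

Suppose that $|v-v'|\le c_1k$, with $c_1$ small. These two vectors then make an angle at least $ck/r$, and \eqref{eq:cone} applies to them. Lemma \ref{lem:curv}(iii) gives $|v-v'|\le C\delta r/k$. Covering $\Lambda_r$ by $C(r/k)^2$ squares of diameter $c_1k$, we find that the number of sites counted in both $N_x$ and $N_{x'}$ is at most
$$C\,\frac r\delta\,\Big(\frac rk\Big)^2\Big(\frac{\delta r}k\Big)^2\le Cr^{1.82+\eps}.$$

Split the targets into $k$ classes according to their height modulo $k$. Each class contains $O(r^{0.16})$ pairs. Using $j\le1+\binom j2$, the sum of $N_x$ over a class is at most $|\Lambda_r|+Cr^{1.98+\eps}\le Cr^2$. Summing over the classes finishes the proof. \qed

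\subsection{Proof of Lemma \ref{lem:convert}}

Start from the given state at time $0$, and let $U$, $B$, $G_x$, $\Phi$ denote the values at that time. We may assume that $\Sigma_r$ is white. Set
$$Y=\sum_x\big(\tau(B,x)-\tau(U,x)\big)\ge0,\qquad\text{so that}\quad\E Y=\Phi .$$

\emph{If $Y>0$, then $\Sigma_r$ is visited.} Suppose not. Let $\gamma$ be a fastest path from $U$ to a target $x$ with $\tau(U,x)<\tau(B,x)$. No path from $B$ reaches a site of $\gamma$ before $\gamma$ leaves it. So $\gamma$ starts at a red site, avoids $X$, and stays in $\Lambda_r$ until it reaches $\Sigma_r$. Every blue site of $\Lambda_r$ is the endpoint of a path from $B$. Hence no site of $\gamma$ is blue when $\gamma$ leaves it, and red follows $\gamma$ to $\Sigma_r$. This is a contradiction.

It remains to show that
\begin{equation}\label{eq:var}
\operatorname{Var}Y\le r^{5/4+2\eps}\,\Phi+oe(r),
\end{equation}
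since Chebyshev's inequality then gives $\P(Y=0)\le1/2$.

\emph{Martingales.} For $A\in\{U,B\}$, let $A_t=\{y:\tau(A,y)\le t\}$. The conditional mean of $\tau(A,x)$ given the arrows up to time $t$ is
$$N^A_x(t)=t\wedge\tau(A,x)+\phi_x(A_t).$$
This martingale jumps by $-p_x(A_{t-},b)$ when $b$ joins $A_t$. Its jumps have size at most $1$ and total size at most $Cr$. By \eqref{eq:sum}, its predictable quadratic variation is at most $t$.

Put $M_x=N^B_x-N^U_x\ge0$. For $1\le t\le Cr$, Freedman's inequality \cite{Fre75} gives $M_x(t)\le G_x+r^\eps\sqrt t$ outside an event of probability $oe(r)$. Therefore
\begin{equation}\label{eq:Mx}
\E[M_x]_t=\E\big[M_x(t)(M_x(t)-G_x)\big]\le G_x\,r^\eps\sqrt t+oe(r).
\end{equation}

\emph{Few targets feel a given jump.} Outside an event of probability $oe(r)$, we have $|\tau(A,y)-d(y,A)|\le\delta$ for both sets $A$ and all $|y|\le Cr$. Work on this event. All targets are then reached by time $Cr$.

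Suppose that $b$ joins $A_t$ at time $t$ and is relevant for $(x,A_{t-})$, where $x\notin A_{t-}$. Let $a\in A$ be $\mu$-nearest to $b$. Then
$$|\mu(b-a)-t|\le\delta\qquad\text{and}\qquad \mu(x-b)\le d(x,A_{t-})+\delta\le d(x,A)-t+C\delta .$$
Hence $\mu(x-a)\le\mu(b-a)+\mu(x-b)\le d(x,A)+C\delta\le\mu(x-a)+C\delta$. By \eqref{eq:cone}, $x-a$ is axial. For $t\ge2\delta$, Lemma \ref{lem:curv}(i) gives $\angle(x-a,b-a)\le C\sqrt{\delta/t}$. So $b$ is relevant for at most
$$k_t=Cr\sqrt{\delta/t}$$
targets. This bound is trivial for $t<2\delta$.

\emph{Conclusion.} The variance of $Y$ is the expected sum of the squared jumps of $\sum_xM_x$. By \eqref{eq:irr}, the jumps caused by irrelevant sites contribute $oe(r)$, and so does the exceptional event above. For the remaining jumps we use the Cauchy--Schwarz inequality over at most $2k_t$ targets, or over all targets when $t\le1$. With \eqref{eq:Mx}, and summing over dyadic $t\in[1,Cr]$,
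$$\operatorname{Var}Y\le C\sum_tk_t\sum_x\E[M_x]_{2t}+oe(r)\le C\,r^{1+\eps}\sqrt\delta\,\log r\cdot\Phi+oe(r).$$
This proves \eqref{eq:var}. \qed

\subsection{Proof of Lemma \ref{lem:margin}}

Write $\E Z=\int_0^\infty\P(\tau^+\le t<\tau^-)\,dt$. In terms of \eqref{eq:rev}, the event in the integral is $\{S(b)\le t<\min_{y\in\Delta}(S(y)+\theta(y))\}$. Therefore
$$\E Z=\E\Big[\Big(\min_{y\in\Delta}\big(T(y,L)+\theta(y)\big)-T(b,L)\Big)_+\Big].$$
Let $y\in\Delta$ and $n=|y-b|\ge cr_1^{0.76}$. By a union bound, it suffices to show that outside an event of probability $oe(n)$,
\begin{equation}\label{eq:detour}
T(y,L)+d(y,\Pi)-T(b,L)\ge cn^{0.52}.
\end{equation}
Let $\kappa$ be a large constant.

\emph{The case $n>g/(4\kappa)$.} By \eqref{eq:conc}, $T(b,L)$ and $T(y,L)$ equal $m(H-4r_1)$ and $m|H-y_2|$ up to errors $g^{1/2+\eps}$. If $y$ is on the top side of $\cC$, the left side of \eqref{eq:detour} is at least $mg$. Otherwise $|y_1|\ge cg^{0.76}$, and Lemma \ref{lem:curv}(ii) gives $d(y,\Pi)\ge m(y_2-4r_1)+cg^{0.52}$. This proves \eqref{eq:detour}.

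\emph{The case $n\le g/(4\kappa)$.} Put $R=\kappa n$. Assume that \eqref{eq:conc} holds around $y$ at every scale $2^iR$, $i\ge0$. This fails with probability $oe(n)$.

Consider the geodesic from $y$ to $L$. Let $z_i$ be its first site at distance at least $2^iR$ from $y$, for $2^iR\le g/4$. By Lemma \ref{lem:curv}(ii), the direction from $y$ to the endpoint of the geodesic is within $Cg^{-1/4+\eps}$ of $e_2$. Passage times add up along a geodesic. So Lemma \ref{lem:curv}(i) shows, by downward induction on $i$, that the direction of $z_i-y$ is within $C(2^iR)^{-1/4+\eps}$ of the direction of the next such point, or of the endpoint. Summing these angles, the site $z=z_0$ satisfies
$$\angle(z-y,e_2)\le CR^{-1/4+\eps}.$$
Moreover,
$$T(y,L)-T(b,L)\ge T(y,z)-T(b,z)\ge\mu(z-y)-\mu(z-b)-CR^{1/2+\eps}.$$
So it suffices to check that for each $q\in\Pi$,
\begin{equation}\label{eq:det}
\mu(y-q)+\mu(z-y)-\mu(z-b)\ge cn^{0.52}.
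\end{equation}

The vector $z-b$ is nearly vertical, so any subgradient of $\mu$ there has second coordinate at least $m/2$. As $q$ lies below $b$ and within distance $1$ of the vertical line through $b$,
$$\mu(z-q)\ge\mu(z-b)+c|q-b|-C .$$
If $|q-b|\ge n^{0.6}$, then \eqref{eq:det} follows from the triangle inequality.

Otherwise $|y-q|$ is comparable to $n$. By the definition of $\Delta$, either $y-q$ points downwards or $|y_1|\ge cn^{0.76}$. So $\psi=\angle(y-q,e_2)\ge cn^{-0.24}$. Writing $z-q=(z-y)+(y-q)$, we get
$$\angle(z-q,e_2)\le CR^{-1/4+\eps}+C\psi/\kappa\le\min(\psi/2,c_0)$$
for $\kappa$ and $g$ large. Lemma \ref{lem:curv}(i) now gives $\mu(y-q)+\mu(z-y)\ge\mu(z-q)+cn\psi^2$. Since $n\psi^2\ge cn^{0.52}$, this proves \eqref{eq:det}. \qed

\section{Extensions}

The main question left open is to remove (C). It enters only through Lemmas \ref{lem:qv}, \ref{lem:convert} and \ref{lem:margin}. The deduction of Theorem \ref{thm:main} from a box estimate in Section \ref{sec:peierls} is unconditional. So Martin's question has a positive answer as soon as $\val_1(\mathbf 1_\cF)$ is below an absolute constant for a single value of $g$. Can this be proved from strict convexity alone?

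It would also be natural to adapt the argument to isotropic planar graphs, such as the Poisson--Delaunay triangulation. Their limit shape is a disc, so no curvature hypothesis should be needed, but the randomness of the graph would have to be handled in Lemma \ref{lem:prod}.

Finally, the proof works only near $\lambda=1$. It does not show that the set of rates at which red survives on $\Z^2$ is an interval, and it does not explain why the threshold seems to be so close to $1/2$.

\begin{thebibliography}{99}\small
\bibitem{AB99} M. Aizenman and A. Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} 99 (1999), 419--453.
\bibitem{Ale97} K. S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} 25 (1997), 30--55.
\bibitem{AEK26} G. Amir, D. Elboim and G. Kozma, No coexistence in the two-type Richardson model when one side is stronger than the other, arXiv:2611.30382.
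\bibitem{ADH17} A. Auffinger, M. Damron and J. Hanson, \emph{50 Years of First-Passage Percolation}, University Lecture Series 68, AMS, 2017.
\bibitem{Bor14} C. Bordenave, Extinction probability and total progeny of predator-prey dynamics on infinite trees, \emph{Electron. J. Probab.} 19 (2014), no. 20.
\bibitem{DJT20} R. Durrett, M. Junge and S. Tang, Coexistence in chase-escape, \emph{Electron. Commun. Probab.} 25 (2020), no. 22.
\bibitem{FS20} T. Finn and A. Stauffer, Non-equilibrium multi-scale analysis and coexistence in competing first passage percolation, arXiv:2009.05463.
\bibitem{Fre75} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{Har78} T. E. Harris, Additive set-valued Markov processes and graphical methods, \emph{Ann. Probab.} 6 (1978), 355--378.
\bibitem{Kes93} H. Kesten, On the speed of convergence in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 296--338.
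\bibitem{Kord05} G. Kordzakhia, The escape model on a homogeneous tree, \emph{Electron. Commun. Probab.} 10 (2005), 113--124.
\bibitem{Kor15} I. Kortchemski, A predator-prey SIR type dynamics on large complete graphs with three phase transitions, \emph{Stochastic Process. Appl.} 125 (2015); arXiv:1312.5678.
\bibitem{KGD21} A. Kumar, P. Grassberger and D. Dhar, Chase-escape percolation on the 2D square lattice, \emph{Physica A} 577 (2021), 126072.
\bibitem{New95} C. M. Newman, A surface view of first-passage percolation, \emph{Proc. ICM Z\"urich 1994}, Birkh\"auser, 1995, 1017--1023.
\bibitem{NP95} C. M. Newman and M. S. T. Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} 23 (1995), 977--1005.
\bibitem{OAI26} OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint, September 2026, \texttt{github.com/openai/math}.
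\bibitem{TKL18} S. Tang, G. Kordzakhia and S. P. Lalley, Phase transition for the chase-escape model on 2D lattices, arXiv:1807.08387.
\end{thebibliography}

\end{document}
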